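# Symplectomorphism groups of rational ruled surfaces and the James construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anjos determined the homotopy type of the symplectomorphism group of $S^2\times S^2$ when the ratio $\mu$ of the areas lies in $(1,2]$. We determine it for every ratio. For $\ell<\mu\le \ell+1$ with $\ell\ge1$, the group is homotopy equivalent to $SO(3)\times SO(3)\times\Omega J_{2\ell}(S^2)$, where $J_n$ is the $n$-th stage of the James construction. We also treat the nontrivial $S^2$-bundle over $S^2$, the one-point blow-ups, and spaces of symplectic balls. We compute the mod $p$ Betti numbers in closed form. Whether they grow polynomially or exponentially is decided by the base-$p$ digits of a single integer.

## 1. Introduction

Up to scale, every rational ruled symplectic 4-manifold is one of the following [LM]:

- $M^0_\mu=(S^2\times S^2,\ \mu\sigma\oplus\sigma)$ with $\mu\ge1$, where $\sigma$ has area $1$;
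- $M^1_\mu$, the nontrivial $S^2$-bundle over $S^2$, with fibre of area $1$ and $(-1)$-section of area $\mu>0$.

Gromov [Gr] settled the case $M^0_1$, which we exclude. For $M=M^\varepsilon_\mu$ put
$$\ell=\lceil\mu\rceil-1,\qquad n=2\ell+\varepsilon,\qquad G=\operatorname{Symp}(M).$$
The group $G$ is connected [AM]. The integer $n$ is the largest $j$ for which $M$ carries a compatible complex structure isomorphic to the Hirzebruch surface $\mathbf F_j$.

### Previously known results

Abreu [Ab] and Abreu–McDuff [AM] computed the rational homotopy type of $G$. McDuff [Mc] showed that the homotopy type depends only on $n$. She also showed that, in a range of degrees growing with $n$, it agrees with that of the group of fibre-preserving diffeomorphisms. For $n=1$ one has $G\simeq U(2)$ [AM].

For $n=2$, Anjos [An] proved that
$$G\simeq SO(3)\times SO(3)\times S^1\times\Omega\Sigma(S^1\wedge SO(3)),\tag{1}$$
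and Anjos–Granja [AG] described this group as an amalgam.

For $n\ge3$, the strongest integral results I know are those of Abreu–Granja–Kitchloo [AGK]. They express $BG$ recursively as an iterated homotopy pushout. They compute $H^*(BG;\mathbb Z)$ additively and, for $\varepsilon=0$, the ring $H^*(BG;\mathbb Z[1/2])$. To my knowledge, no closed description of $G$ like (1) was known for any $n\ge3$.

For one-point blow-ups and spaces of balls, rational answers and pushout decompositions are in [LP, Pi, ALP]. Anjos–Lalonde [AL] gave integral answers for large balls in $M^0_\mu$ with $1<\mu\le2$.

### New results

Let $J_N(S^{2d})$ be the $N$-th stage of the James construction $J(S^{2d})\simeq\Omega S^{2d+1}$ [Ja]. It has one cell in each dimension $0,2d,\dots,2dN$. Write $J_N=J_N(S^2)$ and $J=J(S^2)$.

**Theorem A.**

1. *If $\varepsilon=0$, then*
$$G\simeq SO(3)\times SO(3)\times\Omega J_{2\ell}.$$
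*More precisely, there is a loop map $\alpha:\Omega J_{2\ell}\to G$ such that $(w,k)\mapsto\alpha(w)k$, with $k\in SO(3)\times SO(3)$, is a homotopy equivalence.*
2. *If $\varepsilon=1$, then*
$$G\simeq U(2)\times\operatorname{hofib}(S^2\hookrightarrow J_{2\ell+1}).$$
*Localized at $2$, this is $U(2)\times\Omega J_\ell(S^4)$. For $\ell\ge1$, localized at an odd prime, it is $S^3\times S^3\times\Omega J_{2\ell+1}$.*

Anjos's theorem is the case $\ell=1$ of part 1; see the end of §4. As in [An], these are equivalences of spaces and are not claimed to be multiplicative.

To state the Betti numbers, let $p$ be a prime and write $N\ge1$ in base $p$ as $N=\sum_{j=0}^rN_jp^j$, with $N_r\ne0$. Put $e_j=p$ for $j<r$ and $e_r=N_r+1$. Define
$$E_j=\frac{1+zq^{p^j}}{1-z^2q^{e_jp^j}},\qquad
D_j=\begin{cases}\dfrac{q^{(N_j+1)p^j}+zq^{e_jp^j}}{1-z^2q^{e_jp^j}}&\text{if }N_j+1<e_j,\\[2mm]0&\text{if }N_j+1=e_j,\end{cases}$$
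$$W=z^2\sum_{i=0}^{r-1}D_i\prod_{j=i+1}^r\bigl(q^{N_jp^j}E_j\bigr),\qquad \Pi_{N,p}(z,q)=\frac{E_0\cdots E_r}{1-W}.$$

**Theorem B.** *Let $\ell\ge1$.*

1. *The series $\sum_k\dim H_k(G;\mathbb F_p)\,t^k$ equals*
$$\begin{cases}(1+t^3)^2\,\Pi_{n,p}(t^{-1},t^2)&\text{if $p$ is odd},\\(1+t+t^2+t^3)^2\,\Pi_{n,2}(t^{-1},t^2)&\text{if }p=2,\ \varepsilon=0,\\(1+t)(1+t^3)\,\Pi_{\ell,2}(t^{-1},t^4)&\text{if }p=2,\ \varepsilon=1.\end{cases}$$
2. *$H_*(G;\mathbb Z)$ has $p$-torsion if and only if $p\le n$ and $(n,p)\ne(3,2)$.*
3. *If $n+1$ has exactly one nonzero base-$p$ digit, then $\dim H_k(G;\mathbb F_p)$ grows at most polynomially and $\dim(\pi_k(G)\otimes\mathbb F_p)$ grows subexponentially. Otherwise*
$$\limsup_k\bigl(\dim H_k(G;\mathbb F_p)\bigr)^{1/k}=\limsup_k\bigl(\dim(\pi_k(G)\otimes\mathbb F_p)\bigr)^{1/k}>1.$$

For example, for $S^2\times S^2$ with $2<\mu\le3$, the mod $2$ and mod $3$ series are
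$$\frac{(1+t+t^2+t^3)^2}{1-t-t^3+t^4-t^7}\qquad\text{and}\qquad\frac{(1+t)(1+t^3)^2}{1-t^4-t^5-t^8}.$$

For the stabilizer $G_x$ of a point $x\in M$ we identify the classifying space itself. Let $V_n$ be the Schubert variety of $\mathbb C[z]$-submodules of codimension $n$ in $\mathbb C[z]^2$. The torus $T=S^1\times S^1$ acts on it by rotating $z$ and the first coordinate of $\mathbb C^2$. We write $Y_{hH}$ for the Borel construction.

**Theorem C.** *We have $BG_x\simeq(V_n)_{hT}$ and $G_x\simeq T\times\Omega J_n$. Consequently, if $\mu>1$ and $\widetilde M_{\mu,c}$ is the blow-up of $M^0_\mu$ of capacity $c\in(0,1)$, then*
$$\operatorname{Symp}(\widetilde M_{\mu,c})\simeq\begin{cases}T\times\Omega J_{2\ell}&\text{if }c<\mu-\ell,\\T\times\Omega J_{2\ell-1}&\text{if }c\ge\mu-\ell.\end{cases}$$

Let $\mathcal B_c(M)$ be the space of unparametrized symplectic balls of capacity $c$ in $M$. It is equivalent to $M$ for $c<\mu-\ell$ [Pi] and is empty for $c\ge1$.

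**Theorem D.** *Let $\mu>1$ and $\mu-\ell\le c<1$. There is a homotopy fibration*
$$\Phi_n\to\mathcal B_c(M)\to M,\qquad\Phi_n=\operatorname{hofib}(J_{n-1}\hookrightarrow J_n),$$
*and $\widetilde H_k(\Phi_n;\mathbb Z)\cong H_{k-2n+1}(\Omega J_n;\mathbb Z)$.*

This fibre was known rationally [ALP, Theorem 3.1], and integrally for $n=2$ [AL].

### Method

The new step is to add a frame to the universal ruled surface over $BG$. This removes all isotropy groups from the decomposition of [AGK] and leaves a finite complex with one cell in each dimension $0,2,\dots,2n$. An explicit family of Hirzebruch surfaces then identifies this complex with $V_n$.

The loop group $\Omega SU(2)$ already appears in [AGK], in the computation of cohomology as $\mu\to\infty$. The equivalence $V_n\simeq J_n$ is due to Mitchell [Mi].

Throughout, $\simeq$ denotes weak equivalence; the groups considered have CW homotopy type. A map is $k$-connected if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

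## 2. Background

### 2.1 Symplectic input

Let $\pi:M\to S^2$ be the ruling and $F$ the fibre class. Let $\mathcal D$ be the connected group of diffeomorphisms that take fibres to fibres and preserve the orientations of the base and fibres.

Let $K_j$ be the connected Kähler isometry group of $\mathbf F_j$. Thus $K_0=SO(3)\times SO(3)$ and $K_1=U(2)$. For $j\ge1$ there is an extension
$$1\to S^1\to K_j\to SO(3)\to1,$$
where $SO(3)$ rotates the base and $S^1$ rotates each fibre effectively.

When $\mu$ varies we write $G_n$ for $G$. We let $G_0$ be the identity component of $\operatorname{Symp}(M^0_1)$. We use three known facts.

**(S1)** [Gr, AM] The inclusion $K_\varepsilon\to G_\varepsilon$ is an equivalence for $\varepsilon=0,1$.

**(S2)** [AM; Mc, §2.1; ALP, §2.1] For each tame almost complex structure $I$, the $I$-holomorphic spheres in class $F$ form a smooth ruling of $M$, depending continuously on $I$. Choosing a fibrewise tame $I$ therefore turns a symplectic $M$-bundle into a bundle with structure group $\mathcal D$. This defines a map
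$$\psi:BG\to B\mathcal D.$$

In McDuff's model, $BG\simeq(\mathcal A_\mu)_{h\operatorname{Diff}_0(M)}$, where $\mathcal A_\mu$ is the space of almost complex structures tamed by some form isotopic to the given one. The stabilization maps $BG_{n-2}\to BG_n$ come from the inclusions $\mathcal A_{\mu'}\subset\mathcal A_\mu$ for $\mu'<\mu$. The ruling depends only on $I$, so $\psi$ commutes with stabilization. For the same reason, $BK_j\to BG\to B\mathcal D$ classifies the action of $K_j$ on the ruled surface $\mathbf F_j$.

**(S3)** [AGK, Theorem 5.5; see also ALP, Theorem 2.3] For $n\ge2$ there is a homotopy pushout
$$\begin{array}{ccc}(S^{2n-3})_{hK_n}&\longrightarrow&BK_n\\\downarrow&&\downarrow\\BG_{n-2}&\longrightarrow&BG_n.\end{array}$$
Here $S^{2n-3}$ is the unit sphere in the representation $H^1(\mathbf F_n,T\mathbf F_n)\cong\mathbb C^{n-1}$. The right map is induced by inclusion, and the bottom map is stabilization.

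### 2.2 Skeleta of $\Omega S^3$

Say that a space has *type $N$* if it is simply connected and its integral homology is $\mathbb Z$ in degrees $0,2,\dots,2N$ and zero otherwise.

**Lemma 1.**

(a) *Let $Z$ have type $N$, and let $g:Z\to J$ be surjective on $H_k$ for $k\le2N$. Then $g$ is homotopic to an equivalence $Z\to J_N$ followed by the inclusion.*

(b) *For $m\le N$, two maps $J_m\to J_N$ that are homotopic in $J$ are homotopic in $J_N$.*

*Proof.* By [Ha, Proposition 4C.1] we may take $Z$ to be a CW complex of dimension $2N$. Cellular approximation moves $g$ into $J_N$. A surjection $\mathbb Z\to\mathbb Z$ is bijective, so the resulting map is a homology equivalence of simply connected spaces. This proves (a). Part (b) follows from cellular approximation, because $J_N$ is the $(2N+1)$-skeleton of $J$. ∎

We use the following description of $V_n$ [PS, Chapter 8; Mi]. The map $\gamma\mapsto\gamma\cdot\mathbb C[z]^2$ identifies $V_n$ with the space of polynomial maps $\gamma:\mathbb C\to M_2(\mathbb C)$ satisfying
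$$\gamma(1)=1,\qquad\gamma(S^1)\subset U(2),\qquad\det\gamma(z)=z^n.$$
This space has type $n$. Its inclusion in the degree $n$ component of $\Omega U(2)$ is an isomorphism on $H_k$ for $k\le2n$. That component is equivalent to $\Omega SU(2)\simeq J$. It also maps by an equivalence to the component $\Omega_\varepsilon SO(3)$ of $\Omega SO(3)$ indexed by $\varepsilon\equiv n\pmod 2$.

## 3. The framed classifying space

Let $Q$ be the closed 6-manifold of triples $(x,\xi,\zeta)$, where $x\in M$, $\xi$ is a ray in the vertical tangent plane at $x$, and $\zeta$ is a ray in $T_{\pi(x)}S^2$. The group $\mathcal D$ acts transitively on $Q$. Define $X_n$ by pulling back the associated $Q$-bundle:
$$\begin{array}{ccc}X_n&\xrightarrow{\ f\ }&Q_{h\mathcal D}\\\downarrow&&\downarrow\\BG_n&\xrightarrow{\ \psi\ }&B\mathcal D.\end{array}$$

There is a second description. The vertical tangent plane and the tangent plane of the base give two oriented plane bundles over $M_{h\mathcal D}\simeq B\mathcal D_x$. They are classified by a map
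$$\tau:B\mathcal D_x\to BSO(2)^2,$$
whose homotopy fibre is $Q_{h\mathcal D}$. The pullback of $M_{h\mathcal D}$ along $\psi$ is $M_{hG}\simeq BG_x$. Hence there is a homotopy fibration
$$X_n\to BG_x\to BSO(2)^2.\tag{2}$$

**Lemma 2.** *The clutching construction gives $Q_{h\mathcal D}\simeq\Omega_\varepsilon SO(3)\simeq J$.*

*Proof.* Fix $\mathbf q=(x,\xi,\zeta)\in Q$ and put $b=\pi(x)$. Then $Q_{h\mathcal D}\simeq B\mathcal D_{\mathbf q}$.

By Smale's theorem, $\operatorname{Diff}^+(S^2)\simeq SO(3)$. So the subgroup of $\operatorname{Diff}^+(S^2)$ fixing a point and a tangent ray is contractible. Apply this first to the action of $\mathcal D_{\mathbf q}$ on the base, and then to its action on $\pi^{-1}(b)$. It follows that $\mathcal D_{\mathbf q}$ is equivalent to the subgroup that acts trivially on the base and on $\pi^{-1}(b)$.

By Smale's theorem again, this subgroup is equivalent to the based gauge group of the $SO(3)$-bundle underlying $M\to S^2$. The classifying space of that group is the corresponding component of $\operatorname{Map}_*(S^2,BSO(3))\simeq\Omega SO(3)$ [AB, §2]. Under this identification, a family of $SO(3)$-bundles trivialized at $b$ is classified by its family of clutching functions. ∎

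**Lemma 3.** *The space $X_n$ has type $n$.*

*Proof.* The group $K_0$ acts simply transitively on $Q=SO(3)\times SO(3)$.

For $j\ge1$, the quotient $SO(3)$ of $K_j$ acts simply transitively on pairs $(b,\zeta)$. The kernel $S^1$ acts freely on the space of pairs $(x,\xi)$ over $b$. This space is $SO(3)$, and the quotient is $S^2$. Thus $K_j$ acts freely on $Q$, and
$$Q_{hK_0}\simeq *,\qquad Q_{hK_j}\simeq S^2\quad(j\ge1).$$
By (S1) and (S2), $X_0\simeq *$ and $X_1\simeq S^2$.

For $n\ge2$, pull the bundle $X_n\to BG_n$ back over the double mapping cylinder in (S3). By (S2), this exhibits $X_n$ as the homotopy pushout of
$$X_{n-2}\longleftarrow(S^{2n-3}\times Q)/K_n\longrightarrow Q/K_n=S^2.$$
The right arrow is the sphere bundle of a complex vector bundle of rank $n-1$. Its total space is connected, so $X_n$ is simply connected by induction and van Kampen's theorem.

By the Thom isomorphism, $H_k(X_n,X_{n-2})$ is $\mathbb Z$ for $k=2n-2$ and $k=2n$, and is zero otherwise. The boundary maps of the pair vanish by parity, which completes the induction. ∎

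**Proposition 4.** *There is an equivalence $(V_n)_{hT}\simeq BG_x$. There is also an equivalence $X_n\simeq J_n$ under which $f$ is the inclusion $J_n\subset J$.*

*Proof.* **Step 1: a family of Hirzebruch surfaces.** For $\gamma\in V_n$, glue $\mathbb C\times\mathbb C^2$ to $(\mathbb P^1\setminus0)\times\mathbb C^2$ by
$$(z,v)\sim(z,\gamma(z)v),\qquad z\in\mathbb C^*.$$
Call the resulting holomorphic bundle $\mathcal E_\gamma$, and put $M_\gamma=\mathbb P(\mathcal E_\gamma)$.

Use $\gamma$ on the first chart and the identity on the second. This defines an injection of sheaves $\mathcal E_\gamma\to\mathcal O^2$ whose determinant has total vanishing order $n$. Hence
$$\mathcal E_\gamma\cong\mathcal O(-a)\oplus\mathcal O(-b),\qquad a,b\ge0,\quad a+b=n.$$
So $M_\gamma\cong\mathbf F_j$ with $j\le n$ and $j\equiv n\pmod2$. Mark the point $x_\gamma=(\infty,[1:0])$ in the second chart.

For $(\theta,u)\in T$, put $g=\operatorname{diag}(u,1)$. This element of $T$ sends $\gamma$ to
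$$\gamma'(z)=g\,\gamma(\theta^{-1}z)\,\gamma(\theta^{-1})^{-1}g^{-1}.$$
It maps $M_\gamma$ biholomorphically to $M_{\gamma'}$, by $(z,v)\mapsto(\theta z,g\gamma(\theta^{-1})v)$ on the first chart and $(z,w)\mapsto(\theta z,gw)$ on the second.

Thus $T$ acts on the family and preserves the marked points. The second chart trivializes the base and vertical tangent lines at $x_\gamma$. The torus acts on these lines by the characters $\theta^{-1}$ and $u^{-1}$.

**Step 2: symplectic forms.** Let $a_\gamma\in H^2(M_\gamma;\mathbb R)$ be the unique class that has value $1$ on the fibre and the same square as the symplectic class of $M$. Its value on a section of $\mathbf F_j$ of self-intersection $-j$ is
$$\mu-(j-\varepsilon)/2\ \ge\ \mu-\ell>0.$$
Therefore $a_\gamma$ is a Kähler class.

Locally over $V_n$ the family is smoothly trivial, with continuously varying complex structure. A Kähler form on one fibre therefore tames the complex structures on nearby fibres. The closed taming forms in a fixed class form a convex set. Using a partition of unity and then averaging over $T$, we obtain a $T$-invariant family of taming symplectic forms in the classes $a_\gamma$.

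By [LM], each fibre is symplectomorphic to $M$, with its fibre class corresponding to $F$. By Moser's theorem with parameters, the Borel construction of the family is a symplectic $M$-bundle over $(V_n)_{hT}$. The marked points give a section, so the bundle is classified by a map
$$\Theta:(V_n)_{hT}\to M_{hG}\simeq BG_x.$$

**Step 3: comparison.** The composite of $\Theta$ with $BG_x\to BSO(2)^2$ is the projection to $BT$, followed by the equivalence given by the characters $\theta^{-1},u^{-1}$. By (2), $\Theta$ induces a map of homotopy fibres
$$h:V_n\to X_n.$$

Compute $\psi$ using the given complex structures on the $M_\gamma$. Their holomorphic spheres in class $F$ are the fibres of $\mathbb P(\mathcal E_\gamma)\to\mathbb P^1$. So, by Lemma 2, $f\circ h$ is the clutching map $V_n\to\Omega_\varepsilon SO(3)$. By §2.2, it is an isomorphism on $H_k$ for $k\le2n$.

For even $k\le2n$, all three groups in
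$$H_k(V_n)\xrightarrow{h_*}H_k(X_n)\xrightarrow{f_*}H_k(J)$$
are $\mathbb Z$, by Lemma 3. Both arrows are therefore isomorphisms. Since $V_n$ and $X_n$ have type $n$, the map $h$ is an equivalence. Hence so is $\Theta$. The last assertion follows from Lemma 1(a). ∎

**Proof of Theorem C.** The first assertion is in Proposition 4. The loop $\operatorname{diag}(z^n,1)$ is fixed by $T$, so $(V_n)_{hT}\to BT$ has a section. Looping gives $G_x\simeq T\times\Omega V_n\simeq T\times\Omega J_n$.

By [Pi, Theorem 1.5], $\operatorname{Symp}(\widetilde M_{\mu,c})$ is equivalent to the stabilizer of a point in $\operatorname{Symp}(M^0_\mu)$ if $c<\mu-\ell$, and in $\operatorname{Symp}(M^1_{\mu-c})$ if $c\ge\mu-\ell$. The corresponding values of $n$ are $2\ell$ and $2\ell-1$. ∎

## 4. Proof of Theorem A

By (S1) and (S2), the square
$$\begin{array}{ccc}X_\varepsilon&\longrightarrow&X_n\\\downarrow&&\downarrow\\BK_\varepsilon&\longrightarrow&BG\end{array}$$
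is a homotopy pullback, and its top arrow commutes with the maps to $J$. By Proposition 4 and Lemma 1, that arrow is equivalent to the inclusion $J_\varepsilon\subset J_n$. Taking horizontal homotopy fibres gives
$$G/K_\varepsilon\simeq\operatorname{hofib}(J_\varepsilon\hookrightarrow J_n).\tag{3}$$

**The case $\varepsilon=0$.** Let $\alpha$ be obtained by looping $J_n\simeq X_n\to BG$. Since $X_0$ is contractible, the equivalence (3) is the composite $\Omega J_n\xrightarrow{\alpha}G\to G/K_0$. Thus $(w,k)\mapsto\alpha(w)k$ is a map of principal $K_0$-bundles covering an equivalence. It is therefore an equivalence.

**The case $\varepsilon=1$.** The pair $(J_n,S^2)$ is 3-connected, so $G/U(2)$ is 2-connected by (3). Hence $\pi_1U(2)\to\pi_1G$ is an isomorphism, and $\pi_1G=\mathbb Z$. Multiplication by a generating loop gives $G\simeq S^1\times G'$, where $G'$ is the universal cover. There is also a fibration
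$$\mathbb R\times SU(2)\to G'\to G/U(2).$$

Compose $\Omega\psi$ with the action of $\mathcal D$ on the base. This gives a map $\rho:G\to\operatorname{Diff}^+(S^2)\simeq SO(3)$. By (S2), its restriction to $U(2)$ is homotopic to $U(2)\to PU(2)$. So its lift $G'\to S^3$ restricts to an equivalence on the fibre $\mathbb R\times SU(2)$. It follows that $G'\simeq S^3\times G/U(2)$. Since $U(2)\cong S^1\times S^3$ as a space, (3) gives the integral statement.

*At the prime 2.* By [Ja] there is a 2-local homotopy fibration $S^2\to J\to J(S^4)$. Let $P$ be its pullback to $J_\ell(S^4)$.

The map $P\to J$ is $(4\ell+3)$-connected. By the Serre spectral sequence, $P$ has no homology above degree $4\ell+2=2n$. Therefore $J_n\subset J$ lifts to a 2-local equivalence $J_n\to P$. Since $\pi_2P\cong\pi_2J$, this lift carries $S^2\subset J_n$ to the fibre inclusion, up to homotopy. The homotopy fibre of that inclusion is $\Omega J_\ell(S^4)$.

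*At odd primes.* Let $Y_n\to J_n$ be the circle bundle whose Euler class generates $H^2(J_n)$. Then $\Omega J_n\simeq S^1\times\Omega Y_n$. The bundle restricts to the Hopf bundle over $S^2$, so
$$\operatorname{hofib}(S^2\to J_n)\simeq\operatorname{hofib}(S^3\to Y_n).$$
For $n\ge2$ we have $\pi_3Y_n=\pi_3J_n=\pi_4S^3=\mathbb Z/2$. Thus $S^3\to Y_n$ is null at odd primes, and its homotopy fibre is $S^3\times\Omega Y_n$. Hence $G$ is locally equivalent to
$$S^1\times S^3\times S^3\times\Omega Y_n\simeq S^3\times S^3\times\Omega J_n.\qquad∎$$

**Recovering Anjos's theorem.** The top cell of $J_2$ is attached by the Whitehead square of $S^2$, which has Hopf invariant $\pm2$. So $J_2$ is equivalent to the Thom space of $\mathcal O(2)$, which is the weighted projective plane $\mathbb P(1,1,2)$. Its circle bundle is
$$Y_2\simeq S^5/\bigl((a,b,c)\sim(-a,-b,c)\bigr)=\mathbb{RP}^3*S^1\simeq\Sigma(S^1\wedge SO(3)).$$
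Thus Theorem A with $n=2$ is exactly (1).

## 5. Proof of Theorem B

### 5.1 Reduction to algebra

For a field $\Bbbk$, let $A_N$ be the truncated divided power algebra. It has basis $\gamma_0,\dots,\gamma_N$ and product
$$\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j},$$
where $\gamma_w=0$ for $w>N$. Give $\gamma_w$ weight $w$. For a bigraded vector space, we record homological degree by $z$ and weight by $q$ in its generating series.

**Lemma 5.** *The Poincaré series of $\Omega J_N(S^{2d})$ over $\Bbbk$ is the series of $\operatorname{Tor}^{A_N}(\Bbbk,\Bbbk)$, evaluated at $z=t^{-1}$ and $q=t^{2d}$.*

*Proof.* Use the simplicial sphere $S=\Delta^{2d}/\partial\Delta^{2d}$. Its fundamental normalized chain $s$ is primitive. The shuffle map is a map of coalgebras [EM], so the normalized chains of the simplicial monoid $J(S)$ form a differential graded bialgebra. In it,
$$\Delta s^w=\sum_i\binom wi s^i\otimes s^{w-i}.$$

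The cycles $1,s,\dots,s^N$ lie in $J_N(S)$ and represent a basis of its homology. Their span is therefore a quasi-isomorphic subcoalgebra, and it is dual to $A_N$. Adams's cobar theorem [Ad] now gives
$$H_*(\Omega J_N(S^{2d});\Bbbk)\cong\operatorname{Ext}_{A_N}(\Bbbk,\Bbbk).$$
A class of homological degree $i$ and weight $w$ has topological degree $2dw-i$. Finally, Ext is dual to Tor. ∎

### 5.2 The minimal resolution

**Proposition 6.** *For $\Bbbk=\mathbb F_p$, the series of $\operatorname{Tor}^{A_N}(\Bbbk,\Bbbk)$ is $\Pi_{N,p}(z,q)$.*

*Proof.* Put
$$C_j=\Bbbk[x_j]/(x_j^{e_j}),\qquad R_i=C_0\otimes\dots\otimes C_{i-1},$$
where $x_j$ has weight $p^j$ and $R_0=\Bbbk$. Let $\mathfrak a_i\subset R_i$ be the ideal spanned by the monomials of weight greater than $\sum_{j<i}N_jp^j$. It lies in the maximal ideal, and $\mathfrak a_0=0$.

In characteristic $p$, the element $\gamma_w$ is a nonzero multiple of $\prod_j\gamma_{p^j}^{w_j}$, where the $w_j$ are the digits of $w$. Hence $A_N=R_{r+1}/\mathfrak a_{r+1}$. Comparing leading digits gives
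$$\mathfrak a_{i+1}=\mathfrak a_i\otimes(x_i^{N_i})+R_i\otimes(x_i^{N_i+1}).\tag{4}$$

**Step 1: Tor of the ideal.** Let $S_i$ be the series of $\operatorname{Tor}^{R_i}(\mathfrak a_i,\Bbbk)$. The 2-periodic resolutions over $C_i$ show that $\operatorname{Tor}^{C_i}(\Bbbk,\Bbbk)$ has series $E_i$, and that $\operatorname{Tor}^{C_i}((x_i^{N_i+1}),\Bbbk)$ has series $D_i$.

Let $L=(x_i^{N_i})/(x_i^{N_i+1})$, a copy of $\Bbbk$ in weight $N_ip^i$. By (4) there is an exact sequence
$$0\to R_i\otimes(x_i^{N_i+1})\to\mathfrak a_{i+1}\to\mathfrak a_i\otimes L\to0.$$
It maps, by the identity on the left term, to the exact sequence
$$0\to R_i\otimes(x_i^{N_i+1})\to R_i\otimes(x_i^{N_i})\to R_i\otimes L\to0.$$

The connecting maps in Tor of the first sequence therefore factor through the map induced by $\mathfrak a_i\otimes L\to R_i\otimes L$. That map is zero by the Künneth formula, because $\operatorname{Tor}^{R_i}(\mathfrak a_i,\Bbbk)\to\operatorname{Tor}^{R_i}(R_i,\Bbbk)$ is zero. Thus
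$$S_{i+1}=D_i+q^{N_ip^i}E_iS_i.$$
Since $S_0=0$ and $D_r=0$, we obtain $z^2S_{r+1}=W$.

**Step 2: cycles with zero products.** Write $R=R_{r+1}$ and $\mathfrak a=\mathfrak a_{r+1}$. By (4),
$$\mathfrak a=\mathfrak a_r\otimes\mathfrak b,\qquad\mathfrak b=(x_r^{N_r})\subset C_r.$$
We have $\mathfrak b^2=0$, because $N_r\ge1$.

Over each $C_j$, the field $\Bbbk$ has a minimal free resolution that is a differential graded algebra [Ta]. Taking tensor products gives such resolutions $U'$ over $R_r$, $U''$ over $C_r$, and $U=U'\otimes U''$ over $R$.

Put $\bar U=U/\mathfrak aU$. Then $H_0(\bar U)=\Bbbk$. For $i\ge1$, the connecting map gives
$$H_i(\bar U)\cong H_{i-1}(\mathfrak aU)=\operatorname{Tor}^R_{i-1}(\mathfrak a,\Bbbk).\tag{5}$$
Moreover, $H_*(\mathfrak aU)=H_*(\mathfrak a_rU')\otimes H_*(\mathfrak bU'')$.

Let $y\in\mathfrak a_rU'$ and $y''\in\mathfrak bU''$ be cycles. Since $U'$ resolves $\Bbbk$, we can write $y=\partial y'$ with $y'\in U'$. Then $y'\otimes y''$ is a cycle in $\bar U$, and it corresponds to $y\otimes y''$ under (5).

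Consequently $H_{>0}(\bar U)$ has a basis represented by bihomogeneous cycles $c_\nu\in\mathfrak b\bar U$. All products $c_\nu c_{\nu'}$ vanish.

**Step 3: the resolution.** We use Golod's construction; see [Av]. Let $\mathcal V$ have a basis $v_\nu$, where $v_\nu$ has the weight of $c_\nu$ and homological degree $|c_\nu|+1\ge2$. By (5), the series of $\mathcal V$ is $z^2S_{r+1}=W$.

On $\mathcal F=\bigoplus_{h\ge0}\bar U\otimes\mathcal V^{\otimes h}$, extend the differential of $\bar U$ by
$$\partial(u\otimes v_{\nu_1}\cdots v_{\nu_h})=\partial u\otimes v_{\nu_1}\cdots v_{\nu_h}+(-1)^{|u|}uc_{\nu_1}\otimes v_{\nu_2}\cdots v_{\nu_h}.$$
Then $\partial^2=0$, because the $c_\nu$ are cycles with zero products. Splitting off the last letter gives an exact sequence of complexes
$$0\to\bar U\to\mathcal F\to\mathcal F\otimes\mathcal V\to0.$$
We have $H_0(\mathcal F)=\Bbbk$. The connecting map sends $1\otimes v_\nu$ to $[c_\nu]$, so it is onto $H_{>0}(\bar U)$.

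Let $i\ge1$, and suppose that $H_j(\mathcal F)=0$ for $0<j<i$. Then $H_i(\mathcal F\otimes\mathcal V)=\mathcal V_i$, on which the connecting map is injective. The long exact sequence gives $H_i(\mathcal F)=0$.

By induction, $\mathcal F$ is a free resolution of $\Bbbk$ over $A_N$. It is minimal, because $U$ is minimal and $c_\nu\in\mathfrak b\bar U$. Its generators have series $E_0\cdots E_r/(1-W)$. ∎

### 5.3 Conclusion

By Theorem A, $G$ is $p$-locally a product of $\Omega J_N(S^{2d})$ with copies of $S^1$, $S^3$ and $SO(3)$. Here $(N,d)=(\ell,2)$ if $p=2$ and $\varepsilon=1$, and $(N,d)=(n,1)$ otherwise. Part 1 follows from Lemma 5 and Proposition 6. From now on, substitute $z=t^{-1}$ and $q=t^{2d}$.

*Part 2.* Over $\mathbb Q$ we have $A_N=\mathbb Q[x]/(x^{N+1})$. So the rational series of $\Omega J_N(S^{2d})$ is
$$\frac{1+t^{2d-1}}{1-t^{2d(N+1)-2}},$$
which has bounded coefficients.

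If $p>N$, then $r=0$ and $\Pi_{N,p}$ equals this series. If $p\le N$, then $\Pi_{N,p}$ dominates $E_0E_1$ coefficientwise. The latter has a double pole at $t=1$, so its coefficients are unbounded. By universal coefficients, $H_*(\Omega J_N(S^{2d});\mathbb Z)$ has $p$-torsion exactly when $p\le N$.

The compact factors contribute only 2-torsion, and only when $\varepsilon=0$, in which case $N=n\ge2$. This proves part 2.

*Part 3.* We have $W=0$ exactly when $N_i=p-1$ for all $i<r$. This holds exactly when $N+1$ has one nonzero digit. In the case $N=\ell$ we have $p=2$ and $n+1=2(N+1)$. So $N+1$ and $n+1$ always have the same number of nonzero digits.

If $W=0$, all poles of the Poincaré series are roots of unity, and its coefficients grow at most polynomially.

If $W\ne0$, then $W$ is a power series in $t$ with nonnegative coefficients and zero constant term. It converges on $[0,1)$ and tends to infinity as $t\to1$. The unique $t_0\in(0,1)$ with $W(t_0)=1$ is then the radius of convergence of the Poincaré series.

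For homotopy groups we use the theorem of Iriye and Burklund–Senger [BS, Corollary A.5]. For a simply connected finite complex $Z$, let $R_\pi$ and $R_H$ be the radii of convergence of
$$\sum_k\dim(\pi_k(Z)\otimes\mathbb F_p)t^k\qquad\text{and}\qquad\sum_k\dim H_k(\Omega Z;\mathbb F_p)t^k.$$
Then $\min(1,R_\pi)=\min(1,R_H)$. Applying this to $Z=J_N(S^{2d})$ and to $Z=S^3$ finishes the proof. ∎

As a check, $\Pi_{2,2}(t^{-1},t^2)=1/(1-t-t^3)=(1+t)/(1-t^2-t^3-t^4)$. This agrees with the circle factor and the free algebra on generators of degrees $2,3,4$ in [An].

## 6. Proof of Theorem D

Let $\mu>1$ and $\mu-\ell\le c<1$. Let $\widetilde G$ be the symplectomorphism group of the blow-up of $M$ of capacity $c$. We use the following known analogues of (S2) and (S3).

**(B1)** [LP; Pi; ALP, Theorem 2.2 and §3] There is a homotopy commutative square
$$\begin{array}{ccc}B\widetilde G&\xrightarrow{\ \tilde\psi\ }&B\mathcal D_x\\\downarrow&&\downarrow\\BG&\xrightarrow{\ \psi\ }&B\mathcal D,\end{array}$$
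whose vertical homotopy fibres are $\mathcal B_c(M)$ and $M$. The map $\tilde\psi$ is $(2n-2)$-connected.

**(B2)** [ALP, Proposition 2.4 and Theorem 2.5] There is a sequence
$$BT_0=Z_0\to Z_1\to\dots\to Z_{n-1}=B\widetilde G,$$
where $Z_j$ is the homotopy pushout of $Z_{j-1}\leftarrow(S^{2j-1})_{hT_j}\to BT_j$. Each $T_j$ is the 2-torus acting on the toric blow-up of a Hirzebruch surface at a fixed point. On $BT_j$, the map $\tilde\psi$ classifies the action on that Hirzebruch surface with its marked point.

For $\varepsilon=1$, (B2) is read through the identification of the blow-up with $\widetilde M_{\mu+1-c,\,1-c}$ [ALP, §1.3].

The homotopy pullback of $BG\to B\mathcal D\leftarrow B\mathcal D_x$ is $BG_x$. So (B1) gives a map $e:B\widetilde G\to BG_x$ with
$$\operatorname{hofib}(e)\simeq\operatorname{hofib}(\mathcal B_c(M)\to M).$$
Let $\widetilde X$ be the homotopy fibre of $\tau\tilde\psi:B\widetilde G\to BSO(2)^2$. Pulling $e$ back along $Q_{h\mathcal D}\to B\mathcal D_x$ gives a map $\widetilde X\to X_n$ over $Q_{h\mathcal D}\simeq J$. It has the same homotopy fibre as $e$.

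The two weights of an effective toric action at a fixed point form a basis of the character lattice. Hence $\tau\tilde\psi$ restricts to an equivalence on each $BT_j$. Taking homotopy fibres over $BSO(2)^2$ in (B2), we find that $\widetilde X$ is built from a point by attaching one cell in each dimension $2,4,\dots,2n-2$. So $\widetilde X$ has type $n-1$.

By (B1), the map $\widetilde X\to J$ is $(2n-2)$-connected. Lemma 1 and Proposition 4 therefore identify $\widetilde X\to X_n$ with the inclusion $J_{n-1}\subset J_n$. This gives the fibration.

Finally, $\Phi_n$ is the part of the contractible path space $PJ_n$ that lies over $J_{n-1}$. Since $J_n=J_{n-1}\cup e^{2n}$, excision gives
$$\widetilde H_k(\Phi_n)\cong H_{k+1}(PJ_n,\Phi_n)\cong H_{k+1}\bigl((D^{2n},S^{2n-1})\times\Omega J_n\bigr)\cong H_{k-2n+1}(\Omega J_n).\qquad∎$$

In particular, Lemma 5 and Proposition 6 also give all mod $p$ Betti numbers of $\Phi_n$ and of the groups in Theorem C.
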